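\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[capitalise,nameinlink,noabbrev]{cleveref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Thco}{\Theta_{\mathrm{co}}}
\newcommand{\Thab}{\Theta_{\mathrm{ab}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Entanglement-assisted zero-error codes for long odd cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Shannon capacity of the odd cycle $C_n$ is $n/2-o(1)$. The known codes leave a gap of order at least $1/\log n$, while the Lov\'asz bound only forces a gap of order $1/n$. We show that with shared entanglement the gap is at most $n^{-1/2+o(1)}$. This holds for exact fixed-length codes in the commuting-operator model. It also holds with finite-dimensional entanglement if the sender may abort, with vanishing probability, before using the channel. The Lov\'asz bound applies in both models, so in both the gap is polynomially small. The codes are obtained from positive cubature formulas on $\Z_n^L$, with $L=n^{3/2-o(1)}$, that are exact for multilinear trigonometric polynomials and have R\'enyi entropy of order $1/2$ at most $L+O(1)$ bits.
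\end{abstract}

\section{Introduction}

The noisy typewriter channel sends a letter $x\in\Z_n$ to $x$ or to $x+1$, and its confusability graph is the cycle $C_n$. For even $n$ the Shannon capacity \cite{shannon} is $\Theta(C_n)=n/2$. For odd $n$, Lov\'asz \cite{lovasz} proved that
\begin{equation}\label{eq:theta}
\Theta(C_n)\le\vartheta(C_n)=\frac n2\Bigl(1-\tan^2\frac{\pi}{2n}\Bigr)\le\frac n2-\frac{\pi^2}{8n},
\end{equation}
and the exact value is unknown for every odd $n\ge7$. Building on the packings of \cite{baumert}, Bohman \cite{bohman1,bohman2} showed that $n/2-\Theta(C_n)\to0$. Buys, Polak, and Zuiddam \cite{bpz} extended this to all fraction graphs by a lattice construction. The convergence obtained in this way is slow. An independent set in the $d$th power of $C_n$ has at most $(1-1/n)(n/2)^d$ elements, so it leaves a gap of order at least $1/d$, and the constructions just mentioned have $d=O(\log n)$. The recent improvements in \cite{itty,lean} concern individual short cycles.

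Shared entanglement can increase the zero-error capacity of a classical channel \cite{clmw,leung,bbg}, but not beyond the Lov\'asz number \cite{beigi,dsw}. Li \cite{li} recently proved that this bound is not always attained. The known advantages come from graphs with special algebraic structure, and we know of no published entanglement-assisted code for an odd cycle that is better than the classical ones. The lower and upper bounds on the gap to $n/2$ are therefore exponentially far apart with entanglement as well. This raises the following questions: Is the entanglement-assisted gap polynomially small in $n$? If so, with what exponent?

We consider two models. The capacity $\Thco$ is defined by fixed-length codes that never fail and use commuting-operator entanglement. The capacity $\Thab$ is defined by codes that use finite-dimensional entanglement and in which the receiver never errs, but the sender may abort with vanishing probability before using the channel. Without entanglement, the option to abort does not change the capacity.

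\paragraph{Results.}
We answer the first question in both models. For every $\varepsilon>0$ and all sufficiently large odd $n$,
\begin{equation}
\frac n2-n^{-1/2+\varepsilon}\le\Thco(C_n),\ \Thab(C_n)\le\frac n2-\frac{\pi^2}{8n}
\end{equation}
(\cref{thm:main}). We do not determine the exponent, which lies between $1/2$ and $1$. Nor do we obtain a bound for codes that are both finite-dimensional and abort-free (see \cref{sec:comments}).

The proof is based on probability measures on $\Z_n^L$ whose Fourier coefficients vanish on $\{0,\pm1\}^L\setminus\{0\}$, which we call designs. It has two parts:
\begin{itemize}
\item a design with R\'enyi entropy $H$ of order $1/2$ gives the lower bound $n2^{-H/L}$ on both capacities (\cref{thm:designcode});
\item there is a design with $L\ge n^{3/2-\varepsilon}$ and $H\le L+2\log_23$ (\cref{prop:induction}).
\end{itemize}

For even $n$, a product of antipodal pairs is a design with $H=L$. For odd $n$ the pairs have to be rounded, which introduces an error of order $1/n$ in each coordinate. We let the direction of rounding depend on the parity of the preceding coordinates. The errors then anticommute, as in the Jordan--Wigner transformation \cite{jw}, and grow like $\sqrt L$ instead of $L$. (A square-root saving for odd cycles also appears, by a different mechanism, in Raz's counterexample to strong parallel repetition \cite{raz}.) Most of the work goes into cancelling the remaining errors exactly, by adding points of small weight.

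\paragraph{Organization of this paper.}
\Cref{sec:prelim} defines the codes and introduces designs, together with a quantity that measures the cost of cancelling an error. \Cref{sec:codes} turns designs into codes. \Cref{sec:chains} describes the measures used as building blocks, and \cref{sec:construction} assembles them into designs by induction on the number of coordinates.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge5$ is odd and $\gamma=\pi/(2n)$. Logarithms are natural unless a base is shown.

\subsection{Entanglement-assisted codes.}

For $t$ uses of the channel, an input $x\in\Z_n^t$ and an output $y\in\Z_n^t$ are \emph{compatible} if $y-x\in\{0,1\}^t$. Two distinct inputs are \emph{adjacent} if they are compatible with a common output, that is, if their difference lies in $\{0,\pm1\}^t$.

A \emph{code} with $m$ messages consists of a von Neumann algebra $\mathcal B$ on a Hilbert space $\mathcal H$, a unit vector $\psi\in\mathcal H$, and two families of POVMs. For each message $i$, the sender has a POVM $(A_i^x)_{x\in\Z_n^t\cup\{\bot\}}$ in the commutant $\mathcal B'$. For each output $y$, the receiver has a POVM $(B_y^j)_{j\in[m]}$ in $\mathcal B$. We require
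\begin{equation}
\langle\psi,A_i^xB_y^j\psi\rangle=0\quad\text{whenever $i\ne j$ and $x,y$ are compatible.}
\end{equation}
The \emph{abort probability} is $\max_i\langle\psi,A_i^\bot\psi\rangle$.

Let $\Thco(C_n)$ be the supremum of $m^{1/t}$ over codes with abort probability $0$. Let $\Thab(C_n)$ be the supremum of $\limsup m^{1/t}$ over sequences of codes with $\dim\mathcal H<\infty$, $t\to\infty$, and abort probability tending to $0$. Requiring both finite dimension and abort probability $0$ gives the capacity $\Theta_*$ of \cite{clmw,beigi}, which is at most $\Thco$ and at most $\Thab$.

The upper bound of \cite{beigi,dsw} holds in this generality, and we include the short argument.

\begin{proposition}\label{prop:upper}
A code with abort probability $\epsilon$ satisfies $(1-\epsilon)^2m\le\vartheta(C_n)^t$.
\end{proposition}
\begin{proof}
By \cite{lovasz} there are unit vectors $c$ and $e_x$ $(x\in\Z_n^t)$ with $\langle c,e_x\rangle=\vartheta(C_n)^{-t/2}$, such that distinct nonadjacent inputs receive orthogonal vectors. Put $\phi_i=\sum_xe_x\otimes A_i^x\psi$. Then $\|\phi_i\|\le1$, because $\sum_xA_i^x\le1$ and $\sum_xe_xe_x^*\otimes A_i^x\le1$. If $i\ne j$ and $x,x'$ are compatible with $y$, then $B_y^i$ fixes $A_i^x\psi$ and annihilates $A_j^{x'}\psi$. Hence the $\phi_i$ are orthogonal. Since $\langle c\otimes\psi,\phi_i\rangle\ge(1-\epsilon)\vartheta(C_n)^{-t/2}$, Bessel's inequality gives the claim.
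\end{proof}

We will specify the sender's measurements by their effect on the receiver. Suppose that a normal state $\varphi$ on $\mathcal B$ is a finite sum of positive functionals $\varphi_j$. Then, in the GNS representation of $\varphi$, there is a POVM $(A_j)$ in $\mathcal B'$ with $\varphi_j(b)=\langle\psi,A_jb\psi\rangle$ \cite[Theorem 2.3.19]{br}.

\subsection{Designs.}

Let $W$ be a real vector space with basis $I,Z,Y$. For a finite interval $J$ of integers, put $W_J=W^{\otimes J}$, and let $I_J$ and $Z_J$ be the tensor powers of $I$ and $Z$. For $\xi\in\Z_n^J$ and a real function $f$ on $\Z_n^J$, define
\begin{equation}
P_\xi=\bigotimes_{i\in J}\Bigl(I+\cos\frac{2\pi\xi_i}{n}Z+\sin\frac{2\pi\xi_i}{n}Y\Bigr),\qquad[f]=\sum_\xi f(\xi)P_\xi.
\end{equation}
A measure $\mu\ge0$ on $\Z_n^J$ is a \emph{design} if $[\mu]$ is a multiple of $I_J$. The factor is then the total mass of $\mu$. Equivalently,
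\begin{equation}\label{eq:fourier}
\sum_\xi\mu(\xi)e^{2\pi\mathrm i\,\xi\cdot z/n}=0\quad\text{for all }z\in\{0,\pm1\}^J\setminus\{0\}.
\end{equation}
The \emph{size} of a measure is $\lambda(\mu)=2^{-|J|/2}\sum_\xi\sqrt{\mu(\xi)}$. For a probability measure, $|J|+2\log_2\lambda(\mu)$ is the R\'enyi entropy of order $1/2$.

\begin{definition}
For $E\in W_J$, let $q(E)$ be the infimum of $\lambda(\mu)$ over the designs $\mu$ such that $E=[f\mu]$ for some function $f$ with $|f|\le1$.
\end{definition}

For empty $J$ we set $q(I_J)=q(Z_J)=1$. Our goal is to bound $q(I_J)$ for a long interval $J$. The second part of the next lemma lets us work with measures that are only approximately designs.

\begin{lemma}\label{lem:q}
\leavevmode
\begin{enumerate}
\item $q$ is finite, $q(aE)=\sqrt{|a|}\,q(E)$, $q(E+E')\le q(E)+q(E')$, and $q(E\otimes E')\le q(E)q(E')$.
\item If $\mu$ is a probability measure and $|f|\le1$, then $q([f\mu])\le\lambda(\mu)+\sqrt2\,q([\mu]-I_J)$.
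\item For large $n$, each of $q(I),q(Z),q(Y)$ is at most $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The uniform measure is a design and the $P_\xi$ span $W_J$, so $q$ is finite. Multiples, sums, and products of designs are designs. The size is homogeneous of degree $1/2$, subadditive, and multiplicative.

(ii) Let $\nu$ be a design with $[g\nu]=[\mu]-I_J$ and $|g|\le1$. Then $\mu+(1-g)\nu$ is a design that dominates $\mu$, and its size is at most $\lambda(\mu)+\sqrt2\lambda(\nu)$.

(iii) Take three points whose angles tend to $0,\pm2\pi/3$. They carry a design with weights tending to $1/3$. The elements $I,Z,Y$ are obtained from it with densities bounded by $2+o(1)$, so $q\le\sqrt3+o(1)$.
\end{proof}

\section{From designs to codes}\label{sec:codes}

Let $V=\Z_n^L$. We first use entanglement to colour the adjacency graph on $V$, as in entanglement-assisted source coding \cite{bblps}, and then convert the colouring into a code.

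An \emph{$M$-colouring} consists of a normal state $\varphi$ on a von Neumann algebra and, for each $x\in V$, a decomposition $\varphi=\sum_{j=0}^M\varphi_{x,j}$ into positive functionals. We require that $\varphi_{x,j}$ and $\varphi_{x',j}$ have orthogonal supports whenever $j\ge1$ and $x,x'$ are adjacent. The \emph{failure probability} is $\max_x\varphi_{x,0}(1)$.

\begin{lemma}\label{lem:forward}
Suppose there is an $M$-colouring with $M\le|V|$ and failure probability $\epsilon$. Then for every $k$ there is a code with $\lfloor|V|/M\rfloor^k$ messages, $kL+\lceil\log_2M\rceil$ channel uses, and abort probability at most $k\epsilon$. The code is finite-dimensional if the colouring is.
\end{lemma}
\begin{proof}
Let $m=\lfloor|V|/M\rfloor$, fix an injection $\iota:[m]\times[M]\to V$, and share $k$ independent copies of the state. To send $(i_1,\dots,i_k)$, the sender starts with $j_0=1$. For $a=1,\dots,k$ she sets $x_a=\iota(i_a,j_{a-1})$ and measures the $a$th copy according to the decomposition for $x_a$, obtaining $j_a$. She aborts if some $j_a$ is $0$. Otherwise she transmits $x_1,\dots,x_k$, and then the binary digits of $j_k-1$ using the letters $0$ and $2$.

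The inputs compatible with a given output are pairwise adjacent. So a receiver who knows $j_a$ can find $x_a$ with certainty by measuring the $a$th copy. This reveals $i_a$ and $j_{a-1}$, and he can decode backwards.
\end{proof}

The first part of the next lemma is quantum rejection sampling \cite{jrs}. Its cost is governed by the simulation cost of Duan and Winter \cite{dw}, and the choice of the state $T$ is the one behind Li's Schatten-norm bound \cite[Proposition 9]{li}. The second part passes each failure on to a further level of an infinite system, in the spirit of exact embezzlement \cite{clp}.

\begin{lemma}\label{lem:colouring}
Let $\mu$ be a design of mass $1$ on $V$, and put $S=\sum_\xi\sqrt{\mu(\xi)}$ and $M=\lceil S^2\log(2|V|^3)\rceil$. Then there exist
\begin{enumerate}
\item a finite-dimensional $M$-colouring with failure probability at most $1/(2|V|^3)$, and
\item an $(M+4)$-colouring with failure probability $0$.
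\end{enumerate}
\end{lemma}
\begin{proof}
(i) In the space with basis indexed by the support of $\mu$, consider the unit vectors
$v_x=(\sqrt{\mu(\xi)}\,e^{2\pi\mathrm i\,\xi\cdot x/n})_\xi$ and the state $T=S^{-1}\diag(\sqrt{\mu(\xi)})$. By \eqref{eq:fourier}, adjacent inputs have orthogonal vectors. Since $\langle v_x,T^{-1}v_x\rangle=S^2$, the operator $R_x=S^{-2}v_xv_x^*$ satisfies $R_x\le T$. The state $\Omega=T^{\otimes M}$ is the sum of
\begin{equation}
\Omega_{x,j}=(T-R_x)^{\otimes(j-1)}\otimes R_x\otimes T^{\otimes(M-j)}\quad(1\le j\le M),\qquad\Omega_{x,0}=(T-R_x)^{\otimes M}.
\end{equation}
This is a colouring, and $\Tr\Omega_{x,0}=(1-S^{-2})^M\le1/(2|V|^3)$.

(ii) Let $\mathcal H_0$ be the space on which $\Omega$ acts, and let $\mathcal R$ be the infinite tensor product of copies of $B(\mathcal H_0)$ with respect to $\Omega$. Put $\mathcal K=\bigoplus_{k\ge0}\mathcal K_k$ with $\mathcal K_k=(\C^V)^{\otimes k}$, and $\mathcal B=B(\mathcal K)\mathbin{\bar\otimes}\mathcal R$. A positive finite-rank operator on $\mathcal K\otimes\mathcal H_0^{\otimes k}$ defines a normal functional on $\mathcal B$ by tensoring with $\Omega$ on all remaining factors. We identify the operator with this functional.

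Define operators $\Sigma_k$ on $\mathcal K_k\otimes\mathcal H_0^{\otimes k}$ by
\begin{equation}
\Sigma_0=1,\qquad\Sigma_{k+1}=|V|\,1_{\C^V}\otimes\Sigma_k\otimes\sum_{x\in V}\Omega_{x,0}.
\end{equation}
Then $\Tr\Sigma_k\le2^{-k}$, so $\varphi=\sum_k\Sigma_k$ is a normal state up to normalization.

Choose $u_x\in\C^V$ with $\langle u_x,u_{x'}\rangle=|V|\delta_{xx'}-1$, and let $U_x$ be the operator $v\mapsto u_x\otimes v$ on $\mathcal K$. For fixed $x$, put
\begin{equation}
D_0=1,\qquad F_k=D_k\otimes\Omega_{x,0},\qquad D_{k+1}=\Sigma_{k+1}-U_xF_kU_x^*.
\end{equation}
Since $u_xu_x^*\le|V|$, induction gives $0\le D_k\le\Sigma_k$. Assign to the $M+4$ colours the functionals
\begin{equation}
\sum_kD_k\otimes\Omega_{x,j}\quad(j\in[M]),\qquad\frac12\sum_{k\equiv e\ (2)}(1\pm U_x)F_k(1\pm U_x)^*\quad(e\in\{0,1\}).
\end{equation}
Their sum is $\sum_k(D_k+U_xF_kU_x^*)=\varphi$.

For a colour $j\in[M]$, orthogonality holds separately on each $\mathcal K_k$ by (i). For the other four colours, let $x\ne x'$ and let $v,v'\in\bigoplus_{k\equiv e}\mathcal K_k$. Then
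\[
\langle(1\pm U_x)v,(1\pm U_{x'})v'\rangle=(1+\langle u_x,u_{x'}\rangle)\langle v,v'\rangle=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:designcode}
If $\mu$ is a design of mass $1$ on $\Z_n^L$, then $\Thco(C_n)$ and $\Thab(C_n)$ are at least $\frac n2\lambda(\mu)^{-2/L}$.
\end{theorem}
\begin{proof}
The stated bound equals $(|V|/S^2)^{1/L}$, and we may assume that it exceeds $1$. \Cref{lem:colouring} applied to $\mu^{\otimes k}$ gives colourings with $O(kS^{2k})$ colours. \Cref{lem:forward}, with the same $k$, then gives codes with $k^2L+O(k)$ channel uses and $(|V|/S^2)^{k^2-o(k^2)}$ messages. The abort probability is $0$ in the commuting-operator case and at most $k|V|^{-3k}$ in the finite-dimensional case. Let $k\to\infty$.
\end{proof}

\section{Chains}\label{sec:chains}

We now introduce the measures from which the designs are built. They are described by $2\times2$ matrices with entries in $W_J$, whose rows and columns are indexed by $0$ and $1$. Matrices on consecutive intervals are multiplied using the tensor product of entries. For $b,c\in\mathbb R^J$, let
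\begin{equation}
N=N_J(b,c)=\prod_{i\in J}\begin{pmatrix}I-b_ic_iZ&b_iY\\c_iY&Z\end{pmatrix},
\end{equation}
with the factors in increasing order of $i$. Write $N^{(k)}$ for the part of total degree $k$ in $(b,c)$. Then $N^{(0)}=\diag(I_J,Z_J)$. The entry $N^{(k)}_{\sigma\tau}$ has degree $(k+\tau-\sigma)/2$ in $b$ and degree $(k-\tau+\sigma)/2$ in $c$, and it vanishes if these are not integers. In degree one,
\begin{equation}
N^{(1)}_{01}(b)=\sum_ib_i\,I\cdots I\,Y_i\,Z\cdots Z,\qquad N^{(1)}_{10}(c)=\sum_ic_i\,Z\cdots Z\,Y_i\,I\cdots I.
\end{equation}
If $Z$ and $Y$ are read as Pauli matrices, the terms in each sum anticommute. This explains why the hypothesis of the next lemma involves the Euclidean norm.

\begin{lemma}\label{lem:chain}
Let $J=[m]$ with $m\gamma^2\le10^{-3}$, and let $\|b\|_2,\|c\|_2\le1/10$. There exist vectors $b',c'$ with $\|b'-b\|_\infty,\|c'-c\|_\infty\le5\gamma$, a number $g\in[1/2,1]$, and a map $\xi:\{\pm1\}^{m+1}\to\Z_n^J$ such that, for uniformly random $s=(s_0,\dots,s_m)$,
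\begin{equation}\label{eq:chain}
\E\,s_0^\sigma s_m^\tau P_{\xi(s)}=g^\tau N_{\sigma\tau}(b',c')\qquad(\sigma,\tau\in\{0,1\}).
\end{equation}
In particular,
\begin{equation}\label{eq:native}
q(N_{\sigma\tau}(b',c'))\le2+2\,q(N_{00}(b',c')-I_J).
\end{equation}
\end{lemma}
\begin{proof}
We will choose $\phi_i\in\gamma+4\gamma\Z$ and $\psi_i\in-\gamma+4\gamma\Z$ and define $\xi(s)$ by
\begin{equation}
\frac{2\pi}{n}\xi_i(s)=s_i\phi_i+s_{i-1}\psi_i+\pi\,\mathbf 1[s_i\ne s_{i-1}].
\end{equation}
The right hand side lies in $4\gamma\Z=\frac{2\pi}n\Z$, because $n$ is odd and therefore $\pi\equiv2\gamma\pmod{4\gamma}$. By the addition formulas, the $i$th factor of $P_{\xi(s)}$ is $\sum_{\sigma,\tau}s_{i-1}^\sigma s_i^\tau(T_i)_{\sigma\tau}$, where
\begin{equation}
T_i=\begin{pmatrix}I-\sin\phi_i\sin\psi_i\,Z&\cos\phi_i\sin\psi_i\,Y\\\sin\phi_i\cos\psi_i\,Y&\cos\phi_i\cos\psi_i\,Z\end{pmatrix}.
\end{equation}
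The left hand side of \eqref{eq:chain} is therefore $(T_1\cdots T_m)_{\sigma\tau}$. Put
\begin{equation}
g_i=\prod_{j\le i}\cos\phi_j\cos\psi_j,\qquad b_i'=\frac{\tan\psi_i}{g_{i-1}},\qquad c_i'=g_{i-1}\sin\phi_i\cos\psi_i.
\end{equation}
Then $T_i=\diag(1,g_{i-1})^{-1}N_{\{i\}}(b_i',c_i')\diag(1,g_i)$, which gives \eqref{eq:chain} with $g=g_m$.

Choose the angles in increasing order of $i$. Let $\psi_i$ be an allowed value nearest to $\arctan(g_{i-1}b_i)$, and let $\phi_i$ be one nearest to $\arcsin(c_i/(g_{i-1}\cos\psi_i))$. If $g_{i-1}\ge1/2$, then $|\psi_i|\le|b_i|+2\gamma$ and $|\phi_i|\le3|c_i|+2\gamma$, and $b_i',c_i'$ are within $5\gamma$ of $b_i,c_i$. The condition on $g_i$ persists, since
\[
g_i\ge1-\tfrac12\sum_{j\le i}(\phi_j^2+\psi_j^2)\ge1-\|b\|_2^2-9\|c\|_2^2-8m\gamma^2\ge\tfrac12.
\]

Finally, the distribution of $\xi(s)$ has at most $2^{m+1}$ atoms, so its size is at most $\sqrt2$. Now \eqref{eq:native} follows from \cref{lem:q}(ii) and $g\ge1/2$.
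\end{proof}

We will repeatedly use the \emph{halving tree} of a finite sequence, in which a node $Q$ with at least two elements is split into an initial part $Q'$ and a final part $Q''$ whose numbers of elements differ by at most one. Each child has between one third and two thirds of the elements of its parent. Sums over $Q$ will run over the nodes that are split. Expanding $N_J$ along the halving tree of $J$ gives, for $k\ge1$,
\begin{equation}\label{eq:tree}
N_J^{(k)}=\sum_{i\in J}N^{(0)}N_{\{i\}}^{(k)}N^{(0)}+\sum_Q\sum_{\substack{k'+k''=k\\k',k''\ge1}}N^{(0)}N_{Q'}^{(k')}N_{Q''}^{(k'')}N^{(0)}.
\end{equation}
Here the outer factors occupy the rest of $J$, and the first sum vanishes for $k\ge3$. As a special case,
\begin{equation}\label{eq:second}
(N_J^{(2)})_{00}=-\sum_{i\in J}b_ic_iZ_i+\sum_Q(N_{Q'}^{(1)})_{01}\otimes(N_{Q''}^{(1)})_{10}.
\end{equation}
In \eqref{eq:second} and below, an element supported on a subinterval is extended by tensoring with $I$ on both sides.

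For a matrix $X$, let $q(X)$ be the sum of $q(X_{\sigma\tau})$ over all entries, and let $q^\circ(X)$ be the same sum with the entry $(1,1)$ omitted. Then
\begin{equation}\label{eq:matrixq}
q(XX')\le q(X)q(X'),\qquad q^\circ(XX')\le q^\circ(X)q(X')+q(X)q^\circ(X').
\end{equation}

\section{Construction of the designs}\label{sec:construction}

Fix $p\in(1/3,1/2)$ and $\delta\in(0,1/10)$, and put
\begin{equation}
A=n^\delta,\qquad\eta=A^{-1/2},\qquad r_m=Am^p,\qquad L=\bigl\lfloor(A^{10}\gamma)^{-1/(2p)}\bigr\rfloor.
\end{equation}
For $m\le L$ we have $m\gamma^2=o(1)$, so that \cref{lem:chain} is available, and
\begin{equation}\label{eq:small}
\sqrt\gamma\,r_m\le A^{-4}.
\end{equation}
In this section $n$ is sufficiently large in terms of $p$ and $\delta$. Implied constants depend only on $p$, and all estimates are uniform in $m\le L$.

To bound $q(I_J)$ by induction, we have to control the terms of degree one and two at the same time.

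\begin{proposition}\label{prop:induction}
Let $|J|=m\le L$ and $\|b\|_\infty,\|c\|_\infty\le1$. Then
\begin{enumerate}[(a)]
\item $q(I_J)<3$ and $q(Z_J)<3$;
\item $q(N^{(1)}_{01})\le\eta r_m$, $q(N^{(1)}_{10})\le\eta r_m$, and $q(N^{(2)}_{00})\le\eta r_m^2$;
\item $q(N^{(2)}_{11})\le r_m^2$.
\end{enumerate}
\end{proposition}

The case $m=1$ follows from \cref{lem:q}(iii). We fix $2\le m\le L$ and assume the proposition for shorter intervals until the end of the proof of \cref{lem:c}. The plan is to derive bounds in all degrees at length $m$ with the loss of a constant factor, and then to use them to recover (a), (b), and (c) without loss.

\paragraph{Terms of all degrees.}

\begin{lemma}\label{lem:all}
There is a constant $B=B(p)$ such that, for $|J|\le m$, $k\ge1$, and $\|b\|_\infty,\|c\|_\infty\le1$,
\begin{equation}
q(N_J^{(k)})\le(Br_{|J|})^k,\qquad q^\circ(N_J^{(k)})\le\eta(Br_{|J|})^k.
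\end{equation}
\end{lemma}
\begin{proof}
The nodes at depth $d$ of the halving tree are disjoint and have length at most $(2/3)^d|J|$. Since $3p>1$, there is a constant $C_p\ge1$ with
\begin{equation}\label{eq:nodes}
\sum_Q(|Q|/|J|)^{3p}\le C_p.
\end{equation}
Put $C=288C_p$. We prove by induction on $k$ that both bounds hold with the right hand sides divided by $Ck^2$.

For $k=1,2$ and $B$ large, this follows from the induction hypothesis on lengths. If $|J|=m$, we first write $N_J=N_{J'}N_{J''}$ for the two halves of $J$.

For $k\ge3$ we use \eqref{eq:tree}. The outer factors are diagonal and live on intervals shorter than $m$, so together they cost a factor of at most $9$, both in $q$ and in $q^\circ$. Using \eqref{eq:matrixq}, \eqref{eq:nodes}, and $\sum_{k'+k''=k}(k'k'')^{-2}\le16k^{-2}$, we obtain
\[
q(N_J^{(k)})\le\frac{144C_p}{C^2k^2}(Br_{|J|})^k,\qquad q^\circ(N_J^{(k)})\le\frac{288C_p}{C^2k^2}\,\eta(Br_{|J|})^k.\qedhere
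\]
\end{proof}

By homogeneity, if $\|b\|_\infty\le\beta$ and $\|c\|_\infty\le\beta'$, then for $k\ge1$
\begin{equation}\label{eq:homog}
q(N^{(k)}_{\sigma\tau})\le(\beta/\beta')^{(\tau-\sigma)/4}\bigl(B(\beta\beta')^{1/4}r_{|J|}\bigr)^k.
\end{equation}

Apply \cref{lem:chain} with $b=c=0$ and $|J|=m$. By \eqref{eq:homog} and \eqref{eq:small}, we have $q(N(b',c')-N^{(0)})=o(1)$. Then \eqref{eq:native} shows that $q(I_J)$ and $q(Z_J)$ are at most $2+o(1)$. This proves (a). From now on, extending an element by $I$ to an interval of length at most $m$ costs a factor of at most $9$.

\paragraph{Terms of degree one.}

The entry $N_{00}$ depends on $b$ and $c$ only through the products $b_ic_j$. We can therefore make $b$ large, as long as $c$ stays as small as the rounding allows. For $d\le m$, put
\begin{equation}
\alpha_d=\min\Bigl\{\frac1{10\sqrt d},\ \frac1{\sqrt\gamma\,r_d^3}\Bigr\},\qquad e_d=\max\bigl\{\sqrt\gamma\,r_d,\ \alpha_d\sqrt\gamma\,r_d^3\bigr\}.
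\end{equation}
Then $\alpha_d\ge\gamma$ and $e_d\le1$.

\begin{lemma}\label{lem:onesided}
Let $|J|=d\le m$ and $v\in[-1,1]^J$, and let $N=N_J(b',c')$ be given by \cref{lem:chain} for $(b,c)=(\alpha_dv,0)$. Then
\begin{align}
&q\bigl(N_{01}-\alpha_dN^{(1)}_{01}(v)\bigr),\quad q(N_{00}-I_J),\quad q(N_{10})&&=O(e_d),\label{eq:one1}\\
&q\bigl(N_{00}-I_J-N^{(2)}_{00}\bigr),\quad q\bigl(N_{10}-N^{(1)}_{10}\bigr)&&=O(e_d^2).\label{eq:one2}
\end{align}
The same holds for $(b,c)=(0,\alpha_dv)$, with the entries $01$ and $10$ exchanged. Consequently,
\begin{equation}\label{eq:first}
q(N^{(1)}_{01}(v))^2,\quad q(N^{(1)}_{10}(v))^2=O\bigl(\sqrt d+\sqrt\gamma\,r_d^3\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Use \eqref{eq:homog} with $\beta=6\alpha_d$ and $\beta'=5\gamma$, and let $u=(\alpha_d\gamma)^{1/4}r_d$. The number $u^4$ is the product of the two terms in the definition of $e_d$. Hence $u^2\le e_d$ and $u\le A^{-1}$, so each sum over degrees is bounded by a constant times the bound for its first term.

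The bounds for $N^{(2)}_{00}$ and $N^{(4)}_{00}$ are $O(u^2)$ and $O(u^4)$. The bounds for $N^{(1)}_{10}$ and $N^{(3)}_{10}$ are $O(\sqrt\gamma\,r_d)$ and $O(\sqrt\gamma\,r_du^2)$. The bound for $N^{(3)}_{01}$ is $O(\alpha_d\sqrt\gamma\,r_d^3)$. In addition, $q(N^{(1)}_{01}(b'-\alpha_dv))=O(\sqrt\gamma\,r_d)$. This proves \eqref{eq:one1} and \eqref{eq:one2}, and the other case is symmetric.

By \eqref{eq:native} and \eqref{eq:one1}, we have $q(\alpha_dN^{(1)}_{01}(v))=O(1)$, which gives \eqref{eq:first}.
\end{proof}

Since $\sqrt m\le A^{-2}r_m^2$, the estimates \eqref{eq:first} and \eqref{eq:small} prove the first two inequalities in (b).

\paragraph{Sums of local terms.}

Subadditivity is too weak for the many short terms in \eqref{eq:second}. We will instead obtain all terms with disjoint supports from a single measure. This is possible on intervals of length up to $\ell$, where
\begin{equation}
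\ell=L^{2-4p},\qquad\omega=\gamma A^6\ell^{6p-2}.
\end{equation}
We have $\gamma\le\omega$. Moreover $(2-4p)(6p-1)\le2p$, which is equivalent to $(3p-1)(4p-1)\ge0$, and therefore
\begin{equation}\label{eq:omega}
\omega\ell\le\gamma A^6L^{2p}\le A^{-4}.
\end{equation}
For $d\le\ell$ we have $\gamma r_d^2\le\gamma r_d^6/d\le\omega d\le1$. Hence $\alpha_d=1/(10\sqrt d)$ and $e_d^2\le\omega d$.

A \emph{probe} on an interval of length $d$ is an element of the form $d^{-1/2}N^{(1)}_{01}(v)$ or $d^{-1/2}N^{(1)}_{10}(v)$ with $\|v\|_\infty\le1$. For $d=1$, we also count $Z$ as a probe.

\begin{lemma}\label{lem:merge}
Let $|J|=h\le\min\{m,\ell\}$. Let $X_1,X_2,\dots$ be supported on disjoint subintervals of $J$, each being a probe or a tensor product of two probes on adjacent intervals. Then
\begin{equation}\label{eq:merge}
q\Bigl(\sum_ja_jX_j\Bigr)=O\Bigl(\sqrt{\textstyle\sum_j|a_j|}\Bigr).
\end{equation}
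Moreover, for disjoint subintervals $J_j\subseteq J$ and $\|b\|_\infty,\|c\|_\infty\le1$,
\begin{equation}\label{eq:merge2}
q\Bigl(\sum_j(N^{(2)}_{J_j})_{00}\Bigr)=O(\sqrt h\log n).
\end{equation}
\end{lemma}
\begin{proof}
First note that \eqref{eq:merge} implies \eqref{eq:merge2} for the same $h$. Expand each term by \eqref{eq:second}. The terms $Z_i$ form one sum of the type \eqref{eq:merge}, and each of the $O(\log n)$ depths of the trees forms another. In each of these sums, $\sum|a_j|\le h$.

We now define measures that approximate the probes. In the setting of \cref{lem:onesided} with $d\le h$, a \emph{cell} is either
\begin{itemize}
\item the distribution of $\xi(s)$ given $s_0=\kappa$, for $(b,c)=(\alpha_dv,0)$, or
\item the distribution of $\xi(s)$ given $s_d=\kappa$, for $(b,c)=(0,\alpha_dv)$,
\end{itemize}
where $\kappa\in\{\pm1\}$. A cell $\mu$ has size at most $1$. By \eqref{eq:chain}, $[\mu]$ equals $N_{00}+\kappa N_{10}$ in the first case and $N_{00}+\kappa gN_{01}$ in the second. By \cref{lem:onesided}, the error $E=[\mu]-I$ satisfies
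\begin{equation}\label{eq:cell}
q(E)=O(\sqrt{\omega d}),\qquad E=5\gamma\,\widehat N^{(2)}_{00}+5\gamma\sqrt d\,\widehat U+E',\qquad q(E')=O(\omega d).
\end{equation}
Here $\widehat N$ is formed from vectors of sup norm at most $1$, and $\widehat U$ is a probe.

For each probe $U$ there are cells $\mu^\pm$ and functions $|f^\pm|\le20$ such that
\begin{equation}\label{eq:probe}
\widetilde U=\tfrac12\bigl([f^+\mu^+]+[f^-\mu^-]\bigr)\quad\text{satisfies}\quad q(\widetilde U-U)=O(\sqrt{\omega d}).
\end{equation}
Indeed, take the two cells with $\kappa=\pm1$, and let $f^\pm$ be the conditional expectation, given $\xi$, of a weight. For the first type of probe the weight $10s_d/g$ gives $\widetilde U=10N_{01}$. For the second type the weight $10s_0$ gives $\widetilde U=10N_{10}$. In both cases \eqref{eq:one1} applies. For $U=Z$, the weight $s_0s_1/g$ on a cell of the first kind gives $\widetilde U=Z$. By \cref{lem:q}(ii), $q(\widetilde U)$ and $q(U)$ are $O(1)$.

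We prove \eqref{eq:merge} by induction on $h$, together with the following statement. If cells $\mu_1,\mu_2,\dots$ partition an interval of length $h$, then $\Pi=\bigotimes_j[\mu_j]$ satisfies
\begin{equation}\label{eq:product}
q(\Pi-I)\le\sqrt{\omega h}\log^2n.
\end{equation}
Assume \eqref{eq:product} for shorter intervals. At length $h$ it then holds up to a constant factor. For a single cell this is \eqref{eq:cell}. Otherwise, split the cells into two groups and use
\begin{equation}\label{eq:split}
\Pi'\otimes\Pi''-I=(\Pi'-I)+(\Pi''-I)+(\Pi'-I)\otimes(\Pi''-I).
\end{equation}
By \eqref{eq:omega}, all of these bounds are $o(1)$.

To prove \eqref{eq:merge}, write $a=\sum|a_j|$ and replace each probe $U$ by $\widetilde U$. By \eqref{eq:probe} and the Cauchy--Schwarz inequality, the difference has $q=O(\sqrt{a\omega h})$. The new sum is the average of four sums, one for each choice of a common sign for the first probes and a common sign for the second probes of the $X_j$. It therefore suffices to bound $\sum_ja_j[f_j\nu_j]$, where each $\nu_j$ is a product of one or two cells and $|f_j|\le1$. Filling the gaps with cells having $a_j=0$, we may assume that the $\nu_j$ partition $J$.

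For a set $Q$ of consecutive indices, let $h_Q$ be the total length and $a_Q=\sum_{j\in Q}|a_j|$, and put
\begin{equation}
\Pi_Q=\bigotimes_{j\in Q}[\nu_j],\qquad\Xi_Q=\sum_{j\in Q}a_j[f_j\nu_j]\otimes\bigotimes_{i\in Q\setminus\{j\}}[\nu_i].
\end{equation}
The element $\Xi_Q$ is obtained from the measure $\bigotimes_{j\in Q}\nu_j$, which has size at most $1$, with the density $\sum_{j\in Q}a_jf_j$. Hence $q(\Xi_Q)=O(\sqrt{a_Q})$ by \cref{lem:q}(ii). Expanding along the halving tree of the full index set $Q_0$ gives
\begin{equation}
\sum_ja_j[f_j\nu_j]=\Xi_{Q_0}-\sum_Q\bigl(\Xi_{Q'}\otimes(\Pi_{Q''}-I)+(\Pi_{Q'}-I)\otimes\Xi_{Q''}\bigr).
\end{equation}
The node $Q$ contributes $O(\sqrt{a_Q\omega h_Q}\log^2n)$. By the Cauchy--Schwarz inequality at each depth, the total is $O(\sqrt a+\sqrt{a\omega h}\log^3n)=O(\sqrt a)$. This proves \eqref{eq:merge}, and hence \eqref{eq:merge2}, at length $h$.

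It remains to recover \eqref{eq:product} without the constant factor. Let $E_j=[\mu_j]-I$. By \eqref{eq:cell}, \eqref{eq:merge}, and \eqref{eq:merge2},
\[
q\Bigl(\sum_jE_j\Bigr)=O\bigl(\sqrt{\gamma h}\log n+\omega h\bigr).
\]
Iterating \eqref{eq:split} along the halving tree of the cells gives
\[
\Pi-I=\sum_jE_j+\sum_Q(\Pi_{Q'}-I)\otimes(\Pi_{Q''}-I),
\]
and the last sum has $q=O(\omega h\log^5n)$. Using $\gamma\le\omega$ and \eqref{eq:omega}, we conclude that $q(\Pi-I)=O(\sqrt{\omega h}\log n)$. For large $n$ this implies \eqref{eq:product}.
\end{proof}

We can now finish the proof of (b). Let $|J|=m$ and expand $N^{(2)}_{00}$ by \eqref{eq:second}, stopping at the maximal nodes of length at most $\ell$. If $m>\ell$, these nodes have length at least $\ell/3$. By \eqref{eq:merge2} they contribute $O((\sqrt m+m/\sqrt\ell)\log n)$ in total. Each longer node $Q$ contributes $O(\sqrt{|Q|}+\sqrt\gamma\,r_{|Q|}^3)$ by \eqref{eq:first}. Summing over the longer nodes with the help of \eqref{eq:nodes}, we get
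\begin{equation}
q(N^{(2)}_{00})=O\bigl((\sqrt m+m/\sqrt\ell)\log n+\sqrt\gamma\,r_m^3\bigr).
\end{equation}
Here $m/\sqrt\ell=mL^{2p-1}\le m^{2p}$. The bound is therefore $O(A^{-2}r_m^2\log n)$, which is at most $\eta r_m^2$.

\paragraph{The remaining term of degree two.}

The terms of $N^{(2)}_{11}$ have $Z$ on both sides instead of $I$, so \cref{lem:merge} does not apply to them. We obtain their sum as a derivative of $N_{11}$. The tool is the interpolation formula of M.~Riesz \cite{riesz}, applied to $F(\sin x)$: every polynomial $F$ of degree at most $K$ satisfies
\begin{equation}\label{eq:riesz}
F'(0)=\sum_{j=1}^{2K}\frac{(-1)^{j+1}}{4K\sin^2(x_j/2)}F(\sin x_j),\qquad x_j=\frac{(2j-1)\pi}{2K}.
\end{equation}
The square roots of the absolute values of the coefficients have sum $O(\sqrt K\log K)$.

\begin{lemma}\label{lem:c}
If $|J|=m$ and $\|b\|_\infty,\|c\|_\infty\le1$, then $q(N^{(2)}_{11})\le r_m^2$.
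\end{lemma}
\begin{proof}
Let $K\ge2$ be an integer depending only on $p$, to be chosen at the end. If $m\le K$, then \cref{lem:q} gives $q(N^{(2)}_{11})\le K^22^K\le A^2$. So assume that $m>K$, and divide $J$ into $K$ intervals of length at most $2m/K$. Put
\[
r=A(2m/K)^p,\qquad z=\frac1{2Br},\qquad\beta=\frac{z^2}{18}.
\]

For vectors of sup norm at most $1$, \cref{lem:all} shows that each of the $K$ intervals has
\[
\sum_{k\ge1}q(N^{(k)})z^k\le1,\qquad\sum_{k\ge1}q^\circ(N^{(k)})z^k\le\eta,
\]
and $q(N^{(0)})\le6$ by (a). Multiply the $K$ matrices. Since $N^{(0)}$ is diagonal, every product of entries that has positive degree and contributes to an entry other than $(1,1)$ contains a factor of positive degree that is not a $(1,1)$ entry. Thus
\begin{equation}
\sum_{k\ge0}q(N_J^{(k)})z^k\le7^K,\qquad\sum_{k\ge1}q^\circ(N_J^{(k)})z^k\le K7^K\eta.
\end{equation}
Let $G=\sum_{k\le2K}(N_J^{(k)})_{11}$. By homogeneity, all vectors of sup norm at most $2\beta=(z/3)^2$ satisfy
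\begin{equation}\label{eq:range}
q(G)\le7^K,\qquad q(N_{11}-G)\le7^K3^{-2K}\le1,\qquad q(N_{00}-I_J)\le K7^K\eta=o(1).
\end{equation}

We claim that
\begin{equation}\label{eq:G}
q(G(\hat b,\hat c))\le4\qquad\text{whenever }\|\hat b\|_\infty,\|\hat c\|_\infty\le\beta.
\end{equation}
We have $\beta\sqrt m=o(1)$, so \cref{lem:chain} applies to $(\hat b,\hat c)$ and yields $(b',c')$. Also $\epsilon:=5\gamma/\beta=o(1)$ by \eqref{eq:small}, so $b'$ and $c'$ have sup norm at most $2\beta$. By \eqref{eq:native} and \eqref{eq:range}, $q(G(b',c'))\le3+o(1)$.

To pass back to $(\hat b,\hat c)$, consider
\[
H(t)=G\bigl((\hat b,\hat c)+t\epsilon^{-1}(b'-\hat b,c'-\hat c)\bigr).
\]
This is a polynomial of degree at most $2K$, and $q(H(t))\le7^K$ for $t\in[0,1]$ by \eqref{eq:range}. Its coefficients are fixed linear combinations of its values at $2K+1$ points of $[0,1]$, so their $q$ is bounded in terms of $K$. Hence $q(H(\epsilon)-H(0))\le C_K\sqrt\epsilon=o(1)$ for some constant $C_K$. This proves \eqref{eq:G}.

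Now let $b,c$ be as in the statement. The polynomial $F(t)=G(\beta b,t\beta c)$ has degree at most $K$, and $F'(0)=\beta^2N^{(2)}_{11}(b,c)$. By \eqref{eq:riesz} and \eqref{eq:G}, $\beta\,q(N^{(2)}_{11})\le C\sqrt K\log K$ for an absolute constant $C$. Therefore
\begin{equation}
q(N^{(2)}_{11})\le72CB^2\,2^{2p}K^{1/2-2p}\log K\cdot r_m^2.
\end{equation}
Since $2p>1/2$ and $B$ does not depend on $K$, we can choose $K$ so that the coefficient of $r_m^2$ is at most $1$.
\end{proof}

This proves (c) and completes the proof of \cref{prop:induction}.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ and all sufficiently large odd $n$, both $\Thco(C_n)$ and $\Thab(C_n)$ lie between $n/2-n^{-1/2+\varepsilon}$ and $n/2-\pi^2/(8n)$.
\end{theorem}
\begin{proof}
The upper bound follows from \cref{prop:upper} and \eqref{eq:theta}.

For the lower bound, choose $p$ close enough to $1/3$ and $\delta$ small enough that $(1-10\delta)/(2p)>3/2-\varepsilon$. By \cref{prop:induction}(a), there is a design $\mu$ on $\Z_n^L$ with $\lambda(\mu)<3$ and $I_{[L]}=[f\mu]$ for some $|f|\le1$. Its mass is at least $1$, so normalizing it does not increase its size. By \cref{thm:designcode}, both capacities are at least
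\[
\frac n2\,9^{-1/L}\ge\frac n2-\frac{n\log3}{L}\ge\frac n2-n^{-1/2+\varepsilon}.\qedhere
\]
\end{proof}

\section{Comments}\label{sec:comments}

\begin{enumerate}
\item The exponent $1/2$ is imposed by two steps of the proof. Terms of degree three are estimated by subadditivity, which requires $3p>1$. In \cref{lem:merge}, the rounding errors of different cells add linearly, which restricts that lemma to intervals of length about $n$. Designs of bounded size on $n^{2-o(1)}$ coordinates would show that the gap in \eqref{eq:theta} is optimal up to a factor $n^{o(1)}$ in both models. We do not know whether such designs exist.

\item The infinite system in \cref{lem:colouring}(ii) is not merely a convenience. In an $M$-colouring on $\C^D$ with a faithful state and failure probability $0$, the ranks of the operators $\varphi_{x,j}$ add up to at least $D$. The direct sums of their supports then show that the projective rank \cite{mr} is at most $M$. The projective rank can exceed the simulation cost \cite{md}, and our construction controls the entropy of a design but not its support. Whether $n/2-\Theta_*(C_n)$ is polynomially small remains open.

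\item \Cref{lem:colouring} also has a direct interpretation as a source code. Suppose that the sender holds $x\in\Z_n^t$ and the receiver knows an edge of the cycle containing each $x_i$. Then, for large $t$, commuting-operator entanglement and $(1+n^{-3/2+o(1)})t$ noiseless bits suffice for the receiver to recover $x$ with certainty.

\item We do not prove that entanglement increases the capacity of any odd cycle, since no upper bound on $\Theta(C_n)$ below $\vartheta(C_n)$ is known. \Cref{thm:main} does restrict the possible arguments: an upper bound on the Shannon capacity that also holds for $\Thco$ or for $\Thab$ cannot show that the logarithmic gap of the known classical codes is necessary.
\end{enumerate}

\end{document}
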